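# The exact Erdős–Szekeres theorem for $k$-modal subsequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sequence is $k$-modal if it changes direction at most $k$ times. For all $n$ and $k$, we determine exactly the length of the $k$-modal subsequence guaranteed in every sequence of $n$ distinct reals. This was previously known for $k\le 1$, and to within $1$ for $n\ge 10k^3$. We also solve the off-diagonal problem, in which increasing-first and decreasing-first subsequences are bounded separately. Both results follow from a structure theorem for all sequences without long $k$-modal subsequences, which also classifies the extremal sequences.

## 1. Introduction

All sequences are finite and nonempty and consist of distinct real numbers. We write $[n]=\{1,\dots,n\}$ and $y_+=\max(y,0)$.

Let $k\ge0$. A sequence has *type $(k,+)$* if it is a concatenation of $k+1$ possibly empty blocks that are alternately increasing and decreasing, the first being increasing. *Type $(k,-)$* is defined in the same way with the first block decreasing. A sequence of either type is *$k$-modal*. Let $L_k^\pm(x)$ be the greatest length of a subsequence of $x$ of type $(k,\pm)$, and put
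$$
\rho(n;k)=\min_x\max\{L_k^+(x),L_k^-(x)\},\qquad \rho^+(n;k)=\min_x L_k^+(x),
$$
where $x$ ranges over sequences of length $n$.

### Previous results

Erdős and Szekeres [4] proved that $\rho(n;0)=\lceil\sqrt n\rceil$. Chung [2] determined $\rho(n;1)$ and $\rho^+(n;1)$, and conjectured that $\rho(n;k)\sim\sqrt{(2k+1)n}$ for fixed $k$. Xu [9] proved the conjecture with the best bounds known so far. Writing
$$
X(n;k)=\Bigl\lceil\sqrt{(2k+1)(n-\tfrac14)}-\tfrac k2\Bigr\rceil,
$$
Xu showed that $\rho(n;k)\ge X(n;k)$ always, and that $\rho(n;k)\le X(n;k)+1$ for $n\ge10k^3$. Xu also suggested that the "$+1$" might be removable.

Gong [5] gave a different proof of the asymptotic formula, and proved that $\rho^+(n;k)\sim\sqrt{2kn}$ for fixed $k\ge1$.

### New results

**Theorem 1.** *For all $n\ge1$ and $k\ge0$,*
$$
\rho(n;k)=\min_{h\ge1}\left\lceil\frac{n+k\binom h2+\lfloor h^2/4\rfloor}{h}\right\rceil,
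\qquad
\rho^+(n;k)=\min_{h\ge1}\left\lceil\frac{n+k\binom h2}{h}\right\rceil,
$$
*where $h$ is an integer. If $k\le6$, then $\rho(n;k)=X(n;k)$ for all $n$. If $k\ge7$, then $\rho(n;k)>X(n;k)$ whenever $n=(2k+1)t^2+kt+1$ for an integer $t\ge1$.*

Thus Xu's "$+1$" is removable exactly when $k\le6$. For small $n$, the gap can be linear in $k$: we have $\rho(3k+2;k)=2k+2$, whereas $X(3k+2;k)=(\sqrt6-\frac12)k+O(1)$.

Theorem 1 follows from a two-parameter result. For positive integers $a,b$, let $N_k(a,b)$ be the greatest length of a sequence $x$ with $L_k^+(x)\le a$ and $L_k^-(x)\le b$.

**Theorem 2.** *For all $k\ge0$ and $a,b\ge1$,*
$$
N_k(a,b)=\sum_{j\ge0}(d_j-kj)_+,\qquad\text{where }\ d_j=\min\Bigl\{a,\ b,\ \Bigl\lfloor\frac{a+b-j}2\Bigr\rfloor\Bigr\}.
$$

The positive $d_j$ are the lengths of the diagonals of an $a\times b$ rectangle, in nonincreasing order. So the case $k=0$ is the Erdős–Szekeres theorem $N_0(a,b)=ab$.

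We can also describe every sequence satisfying the two bounds. Fix $k,a,b$. For integers $p,q\ge0$, put $w=p+q$ and
$$
(A,B)=\begin{cases}(a-rw,\ b-rw)&\text{if }k=2r,\\ (b-rw-q,\ a-rw-p)&\text{if }k=2r+1.\end{cases}\tag{1}
$$
Call $(p,q)$ *admissible* if $p\le A$ and $q\le B$. For such a pair, define the (possibly degenerate) lattice hexagon
$$
H_{p,q}=\{(u,v)\in[A]\times[B]:\ -p\le v-u\le q\}.
$$

Let $H\subset\mathbb Z^2$ be finite. A *labelling* of $x=(x_1,\dots,x_n)$ in $H$ is a map $i\mapsto(u_i,v_i)\in H$ such that, for $i<j$,
$$
x_i<x_j\ \Longrightarrow\ u_i<u_j,\qquad x_i>x_j\ \Longrightarrow\ v_i<v_j .
$$
Every labelling is injective. Give $H$ two partial orders:
$$
\begin{aligned}
(u,v)\le_{\rm pos}(u',v')&\iff u\le u'\text{ and }v\le v',\\
(u,v)\le_{\rm val}(u',v')&\iff u\le u'\text{ and }v\ge v'.
\end{aligned}
$$
Let $P,V:H\to[\,|H|\,]$ be linear extensions of $\le_{\rm pos}$ and $\le_{\rm val}$, respectively. The permutation having value $V(z)$ in position $P(z)$, for each $z\in H$, is called an *$H$-permutation*.

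**Theorem 3.** *For any sequence $x$, the following are equivalent.*

* (i) *$L_k^+(x)\le a$ and $L_k^-(x)\le b$.*
* (ii) *$x$ has a labelling in $H_{p,q}$ for some admissible $(p,q)$.*
* (iii) *$x$ is order-isomorphic to a subsequence of an $H_{p,q}$-permutation for some admissible $(p,q)$.*

Let $e_{\rm pos}(H)$ and $e_{\rm val}(H)$ be the numbers of linear extensions of the two orders.

**Corollary 4.** *The permutations attaining $N_k(a,b)$ are exactly the $H_{p,q}$-permutations for the admissible pairs that maximize $|H_{p,q}|$. Each such pair gives exactly $e_{\rm pos}(H_{p,q})\,e_{\rm val}(H_{p,q})$ permutations. If $a=b=(2k+1)t+e$ with integers $t\ge0$ and $1\le e\le k$, the only maximizing pair is $(t,t)$.*

For example, let $k=1$ and $a=b=4$. Then $H_{1,1}=[3]^2\setminus\{(1,3),(3,1)\}$. Hence exactly $4\cdot42=168$ permutations of length $7$ have no $1$-modal subsequence of length $5$.

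Finally, Section 6 shows that Chung's constant $\sqrt{2k+1}$ does not improve when the directions of the $k+1$ blocks may be chosen freely.

### Methods and credit

The proofs are self-contained, but they use several known ideas. Labellings go back to Seidenberg [7]. Stacking reflected copies of the sequence is taken from Xu [9]. Monge inequalities are a standard tool in subsequence algorithms; see Tiskin [8], who also treats $k$-modal subsequences. Replacing a bound on the number of turns by a charge per turn follows the approach to Monge path problems in [1]. The new point is that charges $p,q$, chosen from the sequence itself, force all labels into a band of $p+q+1$ diagonals.

For $k=0$, Theorem 3 and Corollary 4 reduce to known facts: the saturation theorem of [3] and the description of extremal permutations by pairs of rectangular tableaux (see [6]). The lower bound on $\rho$ in Theorem 1 is not stated in [9], but it can also be extracted from the last computation of [9, §3] by keeping the number of orbits there an integer. We do not use that argument.

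## 2. Unfolding and a Monge inequality

Fix $x=(x_1,\dots,x_n)$, rescaled so that $0<x_i<1$. For $s\in\mathbb Z$, put
$$
x_i^{(s)}=\begin{cases}s+x_i&\text{if $s$ is even},\\ s+1-x_i&\text{if $s$ is odd}.\end{cases}
$$
These numbers are all distinct, and $x_i^{(s)}\in(s,s+1)$. A *chain* is a list $(i_1,s_1),\dots,(i_\ell,s_\ell)$ with
$$
i_1<\dots<i_\ell,\qquad x_{i_1}^{(s_1)}<\dots<x_{i_\ell}^{(s_\ell)}.
$$
Equivalently, the indices increase, the *levels* $s_1,\dots,s_\ell$ are nondecreasing, and the chosen terms of $x$ increase within each even level and decrease within each odd level.

For integers $s\le t$, let $F(s,t)$ be the greatest length of a chain with all levels in $\{s,\dots,t-1\}$. Then $F(s,s)=0$ and
$$
F(s+2,t+2)=F(s,t),\qquad F(0,k+1)=L_k^+(x),\qquad F(1,k+2)=L_k^-(x).\tag{2}
$$
For $s<t$, define
$$
D(s,t)=F(s,t)-F(s+1,t)\ge0.
$$

**Lemma 5.** *If $s<t\le t'$, then $D(s,t')\le D(s,t)$.*

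*Proof.* Define the *score* of a nondecreasing vector $y\in\mathbb R^n$ to be the number of indices $i$ with $y_i\in\{x_i^{(j)}:j\in\mathbb Z\}$. Then $F(s,t)$ is the greatest score of a nondecreasing vector in $[s,t]^n$. Indeed, the scoring coordinates form a chain. Conversely, the heights of a chain can be completed to a nondecreasing vector.

Take optimal vectors $y\in[s,t']^n$ and $y'\in[s+1,t]^n$. Their coordinatewise minimum and maximum are nondecreasing, and lie in $[s,t]^n$ and $[s+1,t']^n$, respectively. In each coordinate the two entries are either kept or swapped, so the total score is unchanged. Hence
$$
F(s,t')+F(s+1,t)\le F(s,t)+F(s+1,t'),
$$
which is the claim. ∎

## 3. Proof of Theorem 3: (i) is equivalent to (ii)

Given integers $p,q\ge0$ with $w=p+q$, define a nondecreasing sequence $(\alpha_s)_{s\in\mathbb Z}$ by
$$
\alpha_{2j}=jw,\qquad \alpha_{2j+1}=jw+p .
$$
With $A,B$ as in (1), condition (i) is equivalent to
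$$
\alpha_{-k}+F(-k,1)\le A\quad\text{and}\quad \alpha_{1-k}+F(1-k,2)\le B+p.\tag{3}
$$
To check this, use (2). For $k=2r$, the two left sides are $L_k^+-rw$ and $L_k^--rw+p$. For $k=2r+1$, they are $L_k^--rw-q$ and $L_k^+-rw$.

### (i) implies (ii)

Choose
$$
p=D(0,k+1),\qquad q=D(1,k+2).
$$
By periodicity, $\alpha_{s+1}-\alpha_s=D(s,s+k+1)$ for every $s$. Thus, for $s<t$,
$$
\bigl(\alpha_{s+1}+F(s+1,t)\bigr)-\bigl(\alpha_s+F(s,t)\bigr)=D(s,s+k+1)-D(s,t).
$$
By Lemma 5, this is nonnegative when $s\le t-k-1$ and nonpositive when $s\ge t-k-1$. Therefore
$$
\beta_t:=\max_{s\le t}\bigl(\alpha_s+F(s,t)\bigr)=\alpha_{t-k-1}+F(t-k-1,t).
$$
Now (3) says that
$$
\beta_1\le A,\qquad \beta_2\le B+p.\tag{4}
$$
Taking $s=t$ in the maximum gives $\beta_1\ge p$ and $\beta_2\ge p+q$. So $(p,q)$ is admissible.

For $i\in[n]$ and $s\in\mathbb Z$, let $\lambda(i,s)$ be the maximum of $\alpha_{s_1}+\ell$ over all chains $(i_1,s_1),\dots,(i_\ell,s_\ell)$ ending at $(i,s)$. Every such chain has $\ell\le F(s_1,s+1)$, and the one-element chain is allowed. Hence the maximum exists, and
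$$
\alpha_s+1\le\lambda(i,s)\le\beta_{s+1}.\tag{5}
$$
We need three more properties.

* (a) $\lambda(i,s+2)=\lambda(i,s)+w$. This follows by shifting all levels by $2$.
* (b) $\lambda(i,s)\le\lambda(i,s+1)$. Replacing the last entry $(i,s)$ of a chain by $(i,s+1)$ gives a chain of the same length whose first level is no smaller.
* (c) If $i<j$ and $x_i^{(s)}<x_j^{(s)}$, then $\lambda(i,s)<\lambda(j,s)$. This follows by appending $(j,s)$.

Set
$$
u_i=\lambda(i,0),\qquad v_i=\lambda(i,1)-p.
$$
By (4) and (5), $u_i\in[A]$ and $v_i\in[B]$. By (a) and (b),
$$
u_i\le v_i+p\le u_i+p+q,
$$
so $(u_i,v_i)\in H_{p,q}$. Property (c) for $s=0$ and $s=1$ says that this map is a labelling.

### (ii) implies (i)

Given a labelling in $H_{p,q}$, put
$$
\mu(i,s)=\begin{cases}\alpha_s+u_i&\text{if $s$ is even},\\ \alpha_s+v_i&\text{if $s$ is odd}.\end{cases}
$$
Since $-p\le v_i-u_i\le q$, the function $\mu(i,s)$ is nondecreasing in $s$. By the definition of a labelling, $\mu$ also has property (c).

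We claim that $\mu$ strictly increases along every chain. Let $(i,s),(j,s')$ be consecutive entries. If $s=s'$, apply (c). If $s<s'$, one of the two levels $t\in\{s,s+1\}$ satisfies $x_i^{(t)}<x_j^{(t)}$, and then
$$
\mu(i,s)\le\mu(i,t)<\mu(j,t)\le\mu(j,s').
$$

On levels $-k,\dots,0$, the values of $\mu$ are integers in $(\alpha_{-k},A]$. On levels $1-k,\dots,1$, they are integers in $(\alpha_{1-k},B+p]$. This gives (3), and hence (i). ∎

## 4. Proof of Theorem 3: (ii) is equivalent to (iii)

**Lemma 6.** *An injective map $i\mapsto z_i=(u_i,v_i)\in H$ is a labelling of $x$ if and only if, for all $i,j$,*
$$
z_i<_{\rm pos}z_j\ \Longrightarrow\ i<j,\qquad z_i<_{\rm val}z_j\ \Longrightarrow\ x_i<x_j.\tag{6}
$$

*Proof.* Suppose the map is a labelling. If $j<i$, then $u_j<u_i$ or $v_j<v_i$, so $z_i\not<_{\rm pos}z_j$. If $x_i>x_j$, then either $i<j$ and $v_i<v_j$, or $j<i$ and $u_j<u_i$. In both cases $z_i\not<_{\rm val}z_j$. This proves (6).

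Conversely, assume (6) and let $i<j$. If $x_i<x_j$ but $u_j\le u_i$, then $z_j<_{\rm pos}z_i$ or $z_j<_{\rm val}z_i$. If $x_i>x_j$ but $v_j\le v_i$, then $z_j<_{\rm pos}z_i$ or $z_i<_{\rm val}z_j$. Each possibility contradicts (6). ∎

By Lemma 6, the $H$-permutation defined by $(P,V)$ has the labelling $P^{-1}$. Labellings restrict to subsequences, so (iii) implies (ii).

Conversely, suppose $x$ has a labelling with image $Z\subseteq H$. By Lemma 6, the positions and values of $x$ give linear extensions of $\le_{\rm pos}$ and $\le_{\rm val}$ on $Z$. Each extends to $H$ by inserting the missing elements one at a time. This is possible because, by transitivity, every listed element below the new one precedes every listed element above it. The resulting $H$-permutation contains a copy of $x$. This completes the proof of Theorem 3. ∎

## 5. Counting

For $c\in\mathbb Z$, put
$$
\delta(c)=\min\{a,b,a+c,b-c\}=\min\{a,b-c\}+\min\{0,c\}.
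$$

**Lemma 7.** *If $(p,q)$ is admissible and $w=p+q$, then*
$$
|H_{p,q}|=\sum_{c=-p}^q\delta(c)-k\binom{w+1}2 .
$$

*Proof.* For $-p\le c\le q$, the number of points of $[A]\times[B]$ with $v-u=c$ is
$$
\min\{A,B,A+c,B-c\}=\min\{A,B-c\}+\min\{0,c\}.
$$
Here admissibility ensures that the expression is nonnegative.

If $k=2r$, it equals $\delta(c)-rw$. Summing over the $w+1$ values of $c$ gives the claim.

If $k=2r+1$, put $c'=q-p-c$. The map $c\mapsto c'$ permutes $\{-p,\dots,q\}$, and (1) gives
$$
\min\{A,B-c\}=\min\{a,b-c'\}-(q-c')-rw.
$$
The numbers $q-c'$ run through $0,\dots,w$. Hence
$$
|H_{p,q}|=\sum_{c=-p}^q\delta(c)-\binom{w+1}2-rw(w+1),
$$
as required. ∎

### Proof of Theorem 2

By Theorem 3, $N_k(a,b)$ is the maximum of $|H_{p,q}|$ over admissible pairs.

The function $\delta$ equals $\min\{a,b\}$ on the $|a-b|+1$ integers between $0$ and $b-a$ inclusive. It drops by $1$ with each step away from that interval. Its values, listed with multiplicity in nonincreasing order, are therefore $d_0,d_1,d_2,\dots$. Moreover, for each $w\ge0$, the values $d_0,\dots,d_w$ are taken on some interval of $w+1$ integers containing $0$.

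For any admissible pair, Lemma 7 now gives
$$
|H_{p,q}|\le\sum_{j=0}^w(d_j-kj)\le\sum_{j\ge0}(d_j-kj)_+.\tag{7}
$$

To attain equality, note that $d_j-kj$ is nonincreasing in $j$, is positive at $j=0$, and tends to $-\infty$. Let $w$ be the largest index with $d_w>kw$. Choose $p,q\ge0$ with $p+q=w$ so that $\delta$ takes the values $d_0,\dots,d_w$ on $\{-p,\dots,q\}$. Then
$$
a-p\ge\delta(-p)>kw,\qquad b-q\ge\delta(q)>kw.
$$
If $k=2r$, it follows that $A-p=a-p-rw$ and $B-q=b-q-rw$ are positive. If $k=2r+1$, then $A-p=b-(r+1)w$ and $B-q=a-(r+1)w$ are positive, because $r+1\le k$. So $(p,q)$ is admissible, and equality holds throughout (7). ∎

### Proof of Corollary 4

The first assertion is immediate from Theorem 3.

For the second, let $H=H_{p,q}$. We show that a permutation of length $|H|$ has at most one labelling in $H$, so that it determines $(P,V)$. The set $H$ is closed under coordinatewise minima. Hence the coordinatewise minimum of two labellings is a third labelling in $H$. All three are bijections onto $H$, so they have the same value of $\sum_i(u_i+v_i)$. They must therefore coincide.

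Finally, let $a=b=m=(2k+1)t+e$ with $1\le e\le k$. Then $d_j-kj=m-\lceil j/2\rceil-kj$ is positive for $j\le2t$ and negative for $j>2t$. Equality in (7) forces $w=2t$. Since $\delta(c)=m-|c|$, it also forces $p=q=t$. ∎

### Proof of Theorem 1

For integers $m,h\ge0$, put
$$
G_h(m)=\sum_{j=0}^{h-1}\bigl(m-\lceil j/2\rceil-kj\bigr)=hm-k\binom h2-\Bigl\lfloor\frac{h^2}4\Bigr\rfloor,
$$
and let $G(m)=\max_{h\ge0}G_h(m)$. The summands are nonincreasing, so Theorem 2 gives $N_k(m,m)=G(m)$ for $m\ge1$. Also $G(0)=0$. Deleting terms cannot increase $L_k^\pm$, so for $n\ge1$ and $m\ge0$,
$$
\rho(n;k)\le m\iff n\le G(m).\tag{8}
$$
Solving $n\le G_h(m)$ for $m$ gives the formula for $\rho$.

Similarly, $\rho^+(n;k)\le a$ if and only if $n\le N_k(a,b)$ for some $b$. We have $d_j\le a$, with equality when $b\ge a+j$. So this happens if and only if $n\le ha-k\binom h2$ for some $h\ge1$. This gives the formula for $\rho^+$.

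To compare with Xu's bound, put $Q=2k+1$ and
$$
T(m)=\frac{(2m+k)^2}{4Q}+\frac14 .
$$
For $m\ge0$, we have $X(n;k)\le m$ if and only if $n\le T(m)$. Expanding the square gives
$$
T(m)-G_h(m)=\frac{(2m+k-Qh)^2}{4Q}+\begin{cases}1/4&\text{if $h$ is even},\\0&\text{if $h$ is odd}.\end{cases}\tag{9}
$$
Some $h\ge0$ satisfies $|2m+k-Qh|\le k$. Therefore
$$
0\le T(m)-G(m)\le\frac{k^2}{4Q}+\frac14=\frac{(k+1)^2}{4Q}.\tag{10}
$$
The right side is less than $1$ exactly when $k\le6$. In that case $G(m)=\lfloor T(m)\rfloor$ for all $m\ge0$, and (8) gives $\rho=X$.

Now let $k\ge7$ and $m=Qt$. The quantity $|2m+k-Qh|$ equals $k$ for $h=2t$, and is at least $k+1$ otherwise. By (9), the upper bound in (10) is attained, and $G(m)=G_{2t}(m)=Qt^2+kt$. Thus $n=Qt^2+kt+1$ satisfies $G(m)<n\le T(m)$, which means $X(n;k)\le m<\rho(n;k)$. ∎

## 6. Blocks with arbitrary directions

Let $\rho^*(n;k)$ be the guaranteed length of a subsequence that is a concatenation of $k+1$ monotone blocks, with no restriction on their directions. Clearly $\rho^*\ge\rho$.

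**Proposition 8.** *For integers $k\ge0$ and $t\ge1$, we have $\rho^*((2k+1)t^2;k)\le(2k+1)t$. Consequently,*
$$
\rho^*(n;k)=\sqrt{(2k+1)n}+O(k+1).
$$

*Proof.* Let
$$
H=\{(u,v)\in[(k+1)t]^2:\ 1-t\le v-u\le t\}.
$$
Then $|H|=\sum_{c=1-t}^t((k+1)t-|c|)=(2k+1)t^2$. Take an $H$-permutation in which $u+v$ is nondecreasing with position.

Each coordinate of a label is within $t/2$ of $(u+v)/2$, with equality only if $v-u=t$. Hence a coordinate of an earlier label exceeds a coordinate of a later label by at most $t$. Equality would force the two labels to coincide, so the excess is at most $t-1$.

Consider a subsequence with at most $k+1$ nonempty monotone blocks. Record $u$ along its increasing blocks and $v$ along its decreasing blocks. Add $jt$ to the numbers recorded in block $j$, for $j=0,1,\dots$. The resulting integers strictly increase and lie in $[(2k+1)t]$. This proves the first assertion.

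For the second, take $t=\lceil\sqrt{n/(2k+1)}\rceil$ for the upper bound, and use $\rho^*\ge\rho\ge X$ for the lower bound. ∎
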